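\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Unique ergodicity on non-resonant energy levels]{Unique ergodicity on non-resonant energy levels for Hamiltonian systems with reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two uncoupled oscillators with unimodal analytic potentials move in a rectilinear polygon and reflect elastically from its walls. Fr\k{a}czek proved that the set of resonant energy levels is empty, a singleton or open. We prove that on every other level the motion is uniquely ergodic on each component of almost every invariant set. The potentials need be neither even nor convex, and the polygon is arbitrary, provided that the equilibrium does not lie on a wall. For polygons in general position we also treat the resonant levels. The main tool is a criterion for unique ergodicity along curves of interval exchanges. It replaces the positivity condition of Minsky and Weiss, which involves all invariant measures, by the non-vanishing of one explicit number.
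\end{abstract}
\maketitle

\section{Introduction}
A point mass moves in the plane according to the Hamiltonian
\[\frac{p_1^2}{2}+\frac{p_2^2}{2}+V_1(q_1)+V_2(q_2).\]
Both potentials belong to the class $\mathcal{UM}$ of analytic functions $V:\R\to\R$ with $V(0)=0$, $qV'(q)>0$ for $q\neq0$, and $V(q)\to+\infty$ as $|q|\to\infty$. The \emph{degree} of $V$ is the order of its zero at $0$; it is even. The mass is confined to a polygon $P$ and reflects elastically from its sides. We take $P$ from the class $\mathcal{RP}$ of bounded polygons with vertical and horizontal sides, which may be disconnected and may have holes.

Reflections preserve the energy of each oscillator. For $0<\theta<E$, let $S_{E,\theta}$ be the invariant set on which the two energies are $\theta$ and $E-\theta$, and put
\[\mathcal R_{E,\theta}=\{(q_1,q_2):V_1(q_1)<\theta,\ V_2(q_2)<E-\theta\}.\]
A \emph{room} is a connected component of $\operatorname{Int}P\cap\mathcal R_{E,\theta}$. The part of $S_{E,\theta}$ lying over a room is a \emph{component} of $S_{E,\theta}$. An invariant set is \emph{uniquely ergodic} if its orbits avoiding the corners carry exactly one invariant probability measure.

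Following \cite{Fr2}, an orbit is \emph{resonant} if it is periodic or joins two corners. A level $E$ is \emph{resonant} if $S_{E,\theta}$ contains a resonant orbit for uncountably many $\theta$. The main theorem of \cite{Fr2} says that the set $\mathcal E=\mathcal E(P,V_1,V_2)$ of resonant levels is bounded and that one of the following holds:
\begin{itemize}
\item[$(a)$] $\mathcal E$ is empty;
\item[$(b)$] $\mathcal E$ is a singleton and both potentials have degree $2$;
\item[$(c)$] $\mathcal E$ is non-empty and open, both potentials are isochronous (they form the class $\mathcal{SP}$), and $\sqrt{V_1''(0)/V_2''(0)}$ is rational.
\end{itemize}
For $E\notin\mathcal E$, this gives minimality of the typical component. It says nothing about time averages, because minimal flows on surfaces of higher genus can fail to be ergodic.

\subsection{Main results}
We show that, apart from one explicit configuration, resonance is the only obstruction to typical unique ergodicity.

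\begin{definition}\label{def:bal}
A room $Q\subset\mathcal R_{E,\theta}$ is \emph{balanced} if all of the following hold:
\begin{itemize}
\item[$(i)$] $V_1$ and $V_2$ are even;
\item[$(ii)$] the ratio of the periods of the two free oscillators with energies $t$ and $E-t$ does not depend on $t\in(0,E)$;
\item[$(iii)$] there is $\nu\in\{2,3\}$ such that, for almost every $(q_1,q_2)\in\mathcal R_{E,\theta}$, exactly $\nu$ of the four points $(\pm q_1,\pm q_2)$ lie in $Q$.
\end{itemize}
\end{definition}

Condition $(iii)$ forces the origin to lie on $\partial P$. Condition $(ii)$ forces both degrees to be $2$, since otherwise a period blows up at zero energy.

\begin{theorem}\label{thm:main1}
Let $V_1,V_2\in\mathcal{UM}$, $P\in\mathcal{RP}$ and $E>0$. For almost every $\theta\in(0,E)$, each component of $S_{E,\theta}$ whose room is not balanced either contains a resonant orbit or is uniquely ergodic.
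\end{theorem}

Call $E$ an \emph{ergodic level} if, for almost every $\theta$, the set $S_{E,\theta}$ contains no resonant orbit and all its components are uniquely ergodic.

\begin{corollary}\label{cor:main}
Suppose that $0\notin\partial P$, or that one of the potentials is not even, or that one of them has degree greater than $2$. Then the set of levels that are not ergodic equals $\mathcal E(P,V_1,V_2)$, and so it satisfies the trichotomy $(a)$--$(c)$. In particular, all levels but at most one are ergodic, unless both potentials are isochronous with commensurable periods.
\end{corollary}

The next result covers resonant levels too. A vertical side \emph{faces the axis} if, near that side, $P$ lies between it and the line $q_1=0$; otherwise it \emph{faces away}.

\begin{definition}
The polygon $P$ is in \emph{general position} if no side lies on a coordinate axis and the following holds, together with its analogue for horizontal sides. If two vertical sides lie on the lines $q_1=\xi$ and $q_1=\xi'$ with $V_1(\xi)=V_1(\xi')$, then both face the axis or both face away, and $\xi=\xi'$ unless $V_1$ is even.
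\end{definition}

This holds for generic positions of the sides. For even potentials it also holds for all the star-shaped polygons of \cite{FRK}.

\begin{theorem}\label{thm:main2}
Let $V_1,V_2\in\mathcal{UM}$ and let $P$ be in general position. For every $E>0$ and almost every $\theta\in(0,E)$, the set $S_{E,\theta}$ splits into finitely many cylinders of periodic orbits and finitely many minimal components, and each minimal component is uniquely ergodic.
\end{theorem}

Both theorems rest on a result about interval exchanges. Let $T$ exchange $d\geq2$ intervals $I_\alpha$ of lengths $\lambda_\alpha$ according to an irreducible permutation. Then $Tx=x+\delta_\alpha$ on $I_\alpha$, where $\delta=\Omega\lambda$ and $\Omega$ is an antisymmetric integer matrix depending only on the permutation. The \emph{twist} of a curve $\theta\mapsto\lambda(\theta)$ is
\[\tau(\theta)=\sum_\alpha\lambda_\alpha(\theta)\delta_\alpha'(\theta)=\langle\lambda(\theta),\Omega\lambda'(\theta)\rangle .\]

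\begin{theorem}\label{thm:twist}
Let $\theta\mapsto T_\theta$ be a $C^2$ curve of interval exchanges with a fixed irreducible permutation. For almost every $\theta$ such that $\tau(\theta)\neq0$ and $T_\theta$ has no connections, $T_\theta$ is uniquely ergodic.
\end{theorem}

The hypothesis on the twist cannot be omitted. Take an exchange without connections that is not uniquely ergodic \cite{Ke2}. The length vectors of its invariant measures contain a segment of exchanges of the same kind.

Fr\k{a}czek and Rom-Kedar \cite{FRK} proved almost sure unique ergodicity on all energy levels for star-shaped polygons and even potentials with convex square root. They treated resonant harmonic oscillators separately, and they allowed some potentials that are not analytic at $0$. Their proof follows \cite{Fr1} and uses a theorem of Minsky and Weiss \cite{MW2}. That theorem gives the conclusion of Theorem~\ref{thm:twist} when $\sum_\alpha\mu(I_\alpha)\delta_\alpha'>0$ for \emph{every} invariant probability measure $\mu$; see also \cite{DS,Ru}. The assumptions on shape and convexity in \cite{FRK} serve to verify this sign condition. Theorem~\ref{thm:twist} asks about Lebesgue measure only. For the behavior of some lines with zero twist, see \cite{HW}.

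\begin{remark}
We have not been able to remove the exception in Theorem~\ref{thm:main1}, and we know of no counterexample. The twist of a balanced room vanishes identically. A simple undecided example is given by two harmonic oscillators with incommensurable frequencies in a large bounded piece of $\{q_1\geq1\}\cup\{q_1\geq-1,\ q_2\leq0\}$.
\end{remark}

\subsection{Structure and main tools of the paper}
Section~\ref{sec:red} passes from the oscillators to interval exchanges and expresses the twist as a sum of Wronskians of travel times. In Section~\ref{sec:an} we find all rooms for which this sum vanishes. As in \cite{Fr2}, this is done by looking at singularities of the travel times.

Section~\ref{sec:crit} contains the proof of Theorem~\ref{thm:twist}. The new idea is to use positivity only on a part of the interval, and then to enlarge that part. We count the discontinuities whose orbits stay far from all discontinuities and move in the positive direction. We then show that a small change of the parameter usually increases this number. The argument borrows complexes of short saddle connections from \cite{KMS}, the covering argument from \cite{MW1}, linearization at a density point from \cite{MW2}, and graphs of words from \cite{Bo}. The parts are assembled in Section~\ref{sec:proofs}.

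\section{From oscillators to interval exchanges}\label{sec:red}
Let $T$ be an exchange of half-open intervals $I_\alpha\subset I=[0,|I|)$. Let $D$ and $U$ be the sets of interior endpoints of the intervals $I_\alpha$ and $TI_\alpha$, respectively. A \emph{connection} is a relation $T^mu\in D$ with $u\in U$ and $m\geq0$. We use the following standard facts; see \cite{Ke1,Yo}.
\begin{itemize}
\item An exchange without connections is minimal and has finitely many ergodic probability measures.
\item A linear flow on a translation surface splits along saddle connections into finitely many cylinders and minimal components. On a connected surface, it is minimal if it has no saddle connection.
\end{itemize}

Fix $E>0$. Consider the numbers $V_1(\xi)$ and $E-V_2(\eta)$, where $q_1=\xi$ and $q_2=\eta$ run over the lines containing sides of $P$. They cut $(0,E)$ into finitely many open intervals. Fix one of them, $\Theta$, and a room $Q$ varying continuously with $\theta\in\Theta$.

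These lines and the two axes divide $\mathcal R_{E,\theta}$ into columns and rows, and $Q$ is a union of cells $(i,j)$. Let $X_i(\theta)$ and $Y_j(\theta)$ be the times in which the free oscillators cross the column $i$ and the row $j$. These functions are analytic on $\Theta$.

Taking travel times as coordinates and unfolding, one identifies the flow over $Q$ with the flow in direction $(1,1)$ on a connected translation surface $M_\theta$; see \cite{BEF} and \cite[Sections 2 and 4]{Fr2}. This surface consists of four $X_i\times Y_j$ rectangles for each cell of $Q$. Its set $\Sigma$ of marked points comes from the corners of $Q$. A resonant orbit exists exactly when the flow has a saddle connection.

For $\gamma\in H_1(M_\theta,\Sigma;\Z)$, the period $\zeta_\theta(\gamma)=\int_\gamma(dx-dy)$ is an integer combination of the $X_i$ and $Y_j$. Remove from $\Theta$ the zeros of all periods that do not vanish identically. The remaining set $\Theta_0$ has countable complement.

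Let $\theta\in\Theta_0$ and let $Z$ be a minimal component of $M_\theta$. Choose a horizontal segment inside $Z$ and inside one of the rectangles, disjoint from the saddle connections and from the two midlines of that rectangle. Take an infinite outgoing separatrix in $Z$, and let $J$ be the part of the segment between its first two intersections with it.

The first return map to $J$ is a minimal interval exchange. The backward orbits of the ends of $J$ reach $\Sigma$ without meeting the interior of $J$. So the points of $D$ lie on incoming separatrices and those of $U$ on outgoing ones, and there are no connections. Moreover $\lambda_\alpha=\zeta_\theta(\gamma_\alpha)$ for some integer classes $\gamma_\alpha$. The formula $\lambda_\alpha(t)=\zeta_t(\gamma_\alpha)$ defines an analytic curve of exchanges near $\theta$. We denote its twist, which is analytic on $\Theta$, by $\tau_Z$. Only countably many curves arise in this way, so Theorem~\ref{thm:twist} implies the following statement:
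\begin{equation}\label{eq:princ}
\begin{gathered}
\text{for almost every $\theta\in\Theta_0$, every minimal component $Z$}\\
\text{with $\tau_Z\not\equiv0$ is uniquely ergodic.}
\end{gathered}
\end{equation}

Let $N_{\alpha i}$ be the number of times a returning orbit from $I_\alpha$ crosses vertical midlines of rectangles of the column $i$. Define $N^*_{\alpha j}$ in the same way for rows. Closing this orbit inside $J$ gives a loop with period $-\delta_\alpha$. Hence
\begin{equation}\label{eq:delta}
\delta_\alpha=(\Omega\lambda)_\alpha=\sum_jN^*_{\alpha j}Y_j-\sum_iN_{\alpha i}X_i
\end{equation}
at $\theta$. Since $\theta\in\Theta_0$, this holds on all of $\Theta$.

Suppose that $Z=M_\theta$. Then $\sum_\alpha\lambda_\alpha N_{\alpha i}$ is the total flux through the midlines of the column $i$, that is, $4\sum_{j:(i,j)\subset Q}Y_j$. The same holds for rows. Writing $[f,g]=fg'-f'g$, we obtain
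\begin{equation}\label{eq:wr}
\tau_Z(\theta)=4\mathcal W_Q(\theta),\qquad\text{where}\quad\mathcal W_Q=\sum_{(i,j)\subset Q}[X_i,Y_j].
\end{equation}

\section{Properties of the travel times}\label{sec:an}
Let $V\in\mathcal{UM}$ have degree $m$. Write $V=V_*^m$, where $V_*$ is an increasing analytic diffeomorphism of $\R$, and let $\psi=(V_*^{-1})'>0$. Then $V$ is even if and only if $\psi$ is even. For $0\leq h<\theta$, the time needed to travel from the potential level $h$ to the right or left turning point is
\[a_h^\pm(\theta)=\frac1{\sqrt2}\int_{h^{1/m}}^{\theta^{1/m}}\frac{\psi(\pm x)}{\sqrt{\theta-x^m}}\,dx .\]
Put $\phi_\pm(y)=y^{1/m-1}\psi(\pm y^{1/m})/(\sqrt2m)$. Linear substitutions give
\begin{align}
a_h^\pm(\theta)&=\sqrt{\theta-h}\int_0^1\frac{\phi_\pm(h+t(\theta-h))}{\sqrt{1-t}}\,dt\quad\text{for }h>0,\label{eq:ah}\\
a_0^\pm(\theta)&=\frac{\theta^{1/m-1/2}}{\sqrt2}\int_0^1\frac{\psi(\pm t\theta^{1/m})}{\sqrt{1-t^m}}\,dt .\label{eq:a0}
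\end{align}
Both integrals are analytic in $\theta\in(0,\infty)$.

Let $e_h=a_h^++a_h^-$ and $o_h=a_h^+-a_h^-$. If $\alpha e_h+\beta o_h\equiv0$, then comparing Taylor coefficients gives $(\alpha+\beta)\psi(x)+(\alpha-\beta)\psi(-x)\equiv0$. Taking $x=0$, we see that
\begin{equation}\label{eq:ind}
\alpha e_h+\beta o_h\equiv0\ \Longrightarrow\ \alpha=0,\text{ and $\beta=0$ unless $V$ is even.}
\end{equation}

\begin{lemma}\label{lem:wr}
Let $0\leq h<\theta_1$, let $A,B$ be analytic on $(-\infty,\theta_1)$, and suppose that $[e_h,A]+[o_h,B]=0$ on $(h,\theta_1)$.
\begin{itemize}
\item[$(a)$] If $h>0$, then $A\equiv0$, and $B\equiv0$ unless $V$ is even.
\item[$(b)$] If $h=0$ and $A\not\equiv0$, then $A/e_0$ is constant, and $B\equiv0$ unless $V$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Part (b).} By \eqref{eq:a0}, $e_0$ and $o_0$ are meromorphic functions of $r=\theta^{1/m}$ of opposite parities. The functions $A,B$ are even in $r$, and $d/d\theta$ preserves parity. So both Wronskians vanish, and $A$ is a non-zero multiple of $e_0$. Then $e_0$ is bounded at $0$, whence $m=2$ and $o_0$ is odd in $r$. If $V$ is not even, then $B$ is a multiple of $o_0$, so $B\equiv0$.

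\step{Part (a).} Replace $\sqrt{\theta-h}$ by $\sqrt{h-\theta}$ in \eqref{eq:ah}. By analytic continuation, the relation holds on $(0,h)$ with $a_h^\pm$ replaced by
\[\tilde a^\pm(\theta)=\int_\theta^h\frac{\phi_\pm(y)}{\sqrt{y-\theta}}\,dy .\]
Near $0$ we have $\phi_\pm(y)=\sum_{l=1}^m(\pm1)^{l-1}y^{l/m-1}\phi_l(y)$ with analytic $\phi_l$. Split the integral at $2\theta$ and at a small fixed $y_0$. Expand the $\phi_l$ in power series on $(\theta,y_0)$, expand $(1-\theta/y)^{-1/2}$ on $(2\theta,y_0)$, and integrate term by term. The series converge normally for small $\theta$ and give
\[\tilde a^\pm=c_\pm+\sum_{l=1}^m(\pm1)^{l-1}c_l\chi_l,\qquad
\chi_l(\theta)=\begin{cases}\theta^{l/m-1/2}&\text{if }l\neq m/2,\\ \log\theta&\text{if }l=m/2,\end{cases}\]
where $c_\pm$ and $c_l$ are analytic at $0$. Since $\phi_+(y)\asymp y^{1/m-1}$, we have $\tilde a^+\asymp|\chi_1|$ as $\theta\searrow0$. Therefore $c_1(0)\neq0$.

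The functions $1,\chi_1,\ldots,\chi_m$ are linearly independent over meromorphic germs at $0$, and $\chi_1$ does not occur in $\tilde a^+-\tilde a^-$. If $m>2$, the coefficient of $\chi_1$ in the relation gives $[c_1\chi_1,A]=0$, so $A\equiv0$. If $m=2$, it gives $A=cc_1$ with $c$ constant. The coefficient of $1$ is then $-2cc_1^2/\theta$ plus an analytic function, so $c=0$.

In both cases $[o_h,B]=0$. If $V$ is not even, then $B$ is a multiple of $o_h$, which branches at $h$. Hence $B\equiv0$.
\end{proof}

We return to the setting of Section~\ref{sec:red}. Let $a_h^\pm,e_h,o_h$ refer to $V_1$. Let $b_k^\pm,\bar e_k,\bar o_k$ be the corresponding functions for $V_2$, evaluated at $E-\theta$. Here $h$ and $k$ run over the potential levels of the lines that define the columns and the rows.

Let $\mathcal K$ be the field of meromorphic functions on $(0,E)$. The roots $\sqrt{\theta-h}$ with $h>0$ and $\sqrt{E-k-\theta}$ with $k>0$ have distinct branch points in $(0,E)$, because $h<\theta<E-k$ for $\theta\in\Theta$. Hence
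\begin{equation}\label{eq:roots}
\text{products of distinct roots are linearly independent over $\mathcal K$.}
\end{equation}
Each of $a_h^\pm$, $b_k^\pm$ and their derivatives is an element of $\mathcal K$ times the corresponding root. For $h=0$ or $k=0$ the root is replaced by $1$.

\begin{proposition}\label{prop:zero}
If $\mathcal W_Q\equiv0$ on $\Theta$, then $Q$ is a rectangle or is balanced.
\end{proposition}

\begin{proof}
There are integers $n_{hk}^{\epsilon\epsilon'}$ such that, almost everywhere in the quadrant with signs $(\epsilon,\epsilon')$,
\[\mathbf 1_Q(q_1,q_2)=\sum_{h<V_1(q_1),\ k<V_2(q_2)}n^{\epsilon\epsilon'}_{hk}.\]
By bilinearity, $\mathcal W_Q=\sum n_{hk}^{\epsilon\epsilon'}[a_h^\epsilon,b_k^{\epsilon'}]$. By \eqref{eq:roots}, the part with fixed $(h,k)$ vanishes. Let $n_{hk},n'_{hk},n''_{hk},n'''_{hk}$ be the sums of the four numbers $n_{hk}^{\epsilon\epsilon'}$ with weights $1,\epsilon,\epsilon',\epsilon\epsilon'$, respectively. Then
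\[[e_h,A]+[o_h,B]=0,\quad\text{where}\quad A=n_{hk}\bar e_k+n''_{hk}\bar o_k,\quad B=n'_{hk}\bar e_k+n'''_{hk}\bar o_k .\]
For $h>0$, Lemma~\ref{lem:wr} and \eqref{eq:ind} give $n_{hk}=0$. They also give
\begin{equation}\label{eq:n}
n'_{hk}=0\text{ if $V_1$ is not even},\qquad n''_{hk}=0\text{ if $V_2$ is not even}.
\end{equation}
Exchanging the oscillators, we get the same conclusions for $k>0$.

Consequently, among the four points with given values of $V_1$ and $V_2$, the number lying in $Q$ is almost everywhere equal to $\nu=n_{00}$, and $\nu\geq1$. For $h=k=0$ we therefore have $A\not\equiv0$. Part $(b)$ of Lemma~\ref{lem:wr} and its symmetric version show that \eqref{eq:n} holds in this case too. If $\nu=4$, then $Q=\mathcal R_{E,\theta}$, so assume $\nu<4$.

\step{Case 1.} Suppose that $V_1$ is not even; the case of $V_2$ is symmetric. All $n'_{hk}$ vanish, so $n_{hk}^{\epsilon+}+n_{hk}^{\epsilon-}=n_{hk}/2$. Thus $\nu=2$, and of two points with the same $q_1$ and the same value of $V_2$, exactly one lies in $Q$, up to a null set. The open connected set $Q$ then misses the axis $q_2=0$. So it is the upper or the lower half of $\mathcal R_{E,\theta}$.

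\step{Case 2.} Suppose that both potentials are even. For $h=k=0$ we have $A=\nu\bar e_0$, so $\bar e_0/e_0$ is constant. This is condition $(ii)$ of Definition~\ref{def:bal}. If $\nu=1$, then $Q$ misses both axes and is a quarter of $\mathcal R_{E,\theta}$. Otherwise $Q$ is balanced.
\end{proof}

\section{General criterion for unique ergodicity}\label{sec:crit}

\subsection{An estimate on translation surfaces}
In this subsection $M$ is a closed translation surface with a finite set $\Sigma$ of marked points containing all cone points. Saddle connections are open segments and may have any direction. The first lemma is the basic device of \cite{KMS}.

\begin{lemma}\label{lem:kms}
Let $\mathcal C$ be a family of disjoint saddle connections of length at most $\ell$. Let $\mathcal O$ be a component of $M\setminus(\Sigma\cup\bigcup\mathcal C)$ that is not a triangle. If a saddle connection of length $\ell'$ meets $\mathcal O$, then $\mathcal O$ contains a saddle connection of length at most $\ell'+2\ell$.
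\end{lemma}

\begin{proof}
Consider an open segment in $\mathcal O$ with one end $b$ and the other end on some $\sigma\in\mathcal C$. Slide the second end along $\sigma$, in each direction, until the segment first meets a marked point. This sweeps out a triangle $\Delta$ with apex $b$ and base on $\sigma$, whose interior is immersed in $\mathcal O$. Let $b_\pm\neq b$ be the marked points nearest to $b$ on its two lateral sides. Each segment $bb_\pm$ is longer than the original one by at most $\ell$. It lies either in $\mathcal O$ or in a member of $\mathcal C$.

Start with a component of the intersection of the given saddle connection with $\mathcal O$. If both its ends are marked, we are done. If neither is, sweep once. The angle of $\Delta$ at $b$ is less than $\pi$, so one of the segments $bb_\pm$ lies in $\mathcal O$. We may thus assume that we have a segment of length at most $\ell'+\ell$ with exactly one marked end $b$.

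Sweep from this end. We are done unless both $bb_\pm$ belong to $\mathcal C$. In that case $b_+$ and $b_-$ are not both on the base, since $\mathcal O$ is not a triangle. So $b_-b_+$ lies inside $\Delta$ and has length at most $2\ell$.
\end{proof}

The next lemma adapts the non-divergence argument of \cite{MW1}. It allows the surface to have saddle connections that stay short for all the slopes considered.

\begin{lemma}\label{lem:flat}
For every $k\geq1$ and $\beta>0$ there is $\Gamma>0$ with the following property. Suppose that $M$ has at most $k$ disjoint saddle connections and that $z\in\Sigma$ has total angle $2\pi$. Suppose that the rectangle $\Pi=(-r,r)\times(0,h_1)$, developed from $z$, embeds in $M\setminus\Sigma$. Let $\rho,s_0,h_2>0$ satisfy
\[\Gamma\rho\leq s_0h_1\leq r/4,\qquad\Gamma\rho h_2\leq rh_1 .\]
Then for all $s\in[-s_0,s_0]$ outside a set of measure at most $\beta s_0$, the parallelogram $\{|x-sy|<\rho,\ 0<y<h_2\}$, developed from $z$, is immersed in $M\setminus\Sigma$.
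\end{lemma}

\begin{proof}
Let $\Lambda=\max(12,16k^2/\beta)$ and $\Gamma=4k\Lambda^{2k}$. Measure lengths by the Euclidean norm
\[\|(x,y)\|_s^2=(x-sy)^2/\rho^2+y^2/h_2^2.\]
Suppose that the conclusion fails for $s$. The lowest marked point obstructing the parallelogram gives a saddle connection $\sigma_1$ from $z$ with $\|\sigma_1\|_s\leq2$. It crosses $\Pi'=(-r/2,r/2)\times(h_1/3,2h_1/3)$.

Take the largest $i$ for which $\sigma_1$ belongs to a family $\mathcal C$ of $i$ disjoint saddle connections of length at most $\Lambda^i$. Then $1\leq i\leq k$. The complementary triangles of $\mathcal C$ have total original area at most $k\Lambda^{2k}\rho h_2$, which is less than the area $rh_1/3$ of $\Pi'$. So $\Pi'$ meets a complementary component $\mathcal O$ that is not a triangle. As $\Pi'$ also meets $\sigma_1$, it meets some $\sigma\in\mathcal C$ on the boundary of $\mathcal O$.

Let $(x,y)$ be the holonomy of $\sigma$. We have $|y|\geq h_1/3$. Indeed, otherwise $|x|\leq\Lambda^k\rho+s_0h_1/3<r/2$, and the ends of $\sigma$ would lie in $\Pi$. Furthermore, by Lemma~\ref{lem:kms} and the maximality of $i$,
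\begin{equation}\label{eq:iso}
\|\sigma'\|_s>(\Lambda-2)\Lambda^i\quad\text{for every saddle connection $\sigma'$ crossing $\sigma$.}
\end{equation}

Fix $i$ and consider all $\sigma$ obtained in this way. For each of them choose one slope $s(\sigma)$ that produced it. Every slope producing $\sigma$ lies in the interval $B_\sigma=\{s:|x-sy|\leq\Lambda^i\rho\}$. Let $\hat B_\sigma$ be the concentric interval that is $\Lambda/4$ times longer. Since $|y|\geq h_1/3$, its length is at most $s_0$. Thus $\hat B_\sigma\subset[-2s_0,2s_0]$.

Suppose that $\hat B_\sigma$ meets $\hat B_{\sigma'}$ and $|\hat B_\sigma|\leq|\hat B_{\sigma'}|$. Then $s(\sigma)$ lies in the threefold dilate of $\hat B_{\sigma'}$, and so
\[\|\sigma'\|_{s(\sigma)}\leq(3\Lambda/4+1)\Lambda^i\leq(\Lambda-2)\Lambda^i.\]
By \eqref{eq:iso}, $\sigma$ and $\sigma'$ do not cross. Hence no point lies in more than $k$ of the intervals $\hat B_\sigma$, and $\sum_\sigma|B_\sigma|\leq16ks_0/\Lambda$. Summing over $i$ completes the proof.
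\end{proof}

\subsection{Free points}
Fix an exchange $T$ without connections and a function $f$ constant on each $I_\alpha$. Write $S_Nf=\sum_{j<N}f\circ T^j$, and let $\bar f$ be the almost everywhere limit of $S_Nf/N$. It takes finitely many values.

Let $\bar D$ and $\bar U$ be the sets $D$ and $U$ with the ends of $I$ added. Then
\begin{equation}\label{eq:dist}
\dist(x,\bar D)=\dist(Tx,\bar U).
\end{equation}
By irreducibility, $T$ sends the ends of $I$ to $U$ and $T^{-1}$ sends them to $D$, in the sense of one-sided limits.

An \emph{$N$-atom} is a maximal interval on which the first $N$ symbols of the itinerary are constant. An \emph{$N$-base} is an interval $K$ inside an $N$-atom such that $K,TK,\ldots,T^{N-1}K$ are disjoint. Below, $N\to\infty$ along a sequence, we pass to subsequences freely, and $c,c'$ denote positive constants independent of $N$.

\begin{lemma}\label{lem:birk}
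If $K=K_N$ are $N$-bases with $|K|\geq c/N$, then $S_jf=\frac jNS_Nf+o(N)$ on $K$, uniformly in $0\leq j\leq N$.
\end{lemma}

\begin{proof}
Call a set \emph{uniform} if the forward and backward averages of $f$ converge to $\bar f$ uniformly on it. By the theorems of Birkhoff and Egorov, there is a uniform set whose complement has measure less than $c$. It contains a point $y\in T^iK$ with $0\leq i<N$. Splitting the sums at time $i$ gives
\begin{equation}\label{eq:birk}
S_jf=j\bar f(y)+o(N)\quad\text{on }K,\text{ for }0\leq j\leq N.\qedhere
\end{equation}
\end{proof}

\begin{definition}
A point $u\in U$ is \emph{$(\vep,N)$-free} if
\[\dist(T^ju,\bar D)\geq\vep/N\ \text{ for }0\leq j<N,\qquad S_Nf(u)\geq\vep N.\]
A set $G\subset U$ is \emph{free along a sequence} $N\to\infty$ if, for some $\vep>0$, its points are $(\vep,N)$-free for all large $N$ in the sequence. Let $\kappa(T,f)$ be the largest cardinality of a set that is free along some sequence.
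\end{definition}

If $u$ is $(\vep,N)$-free, then the points $T^ju$, $0\leq j\leq N$, are $\vep/N$-separated. Indeed, if $|T^ju-T^iu|<\vep/N$ with $i<j$, then pulling back gives $|T^{j-i}u-u|<\vep/N$, contrary to \eqref{eq:dist}. So the open interval of radius $\vep/(2N)$ around $u$ is an $N$-base. By Lemma~\ref{lem:birk},
\begin{equation}\label{eq:mono}
\text{a set free along $N$ is free along any $N_1$ with $cN\leq N_1\leq N$.}
\end{equation}

\begin{lemma}\label{lem:free}
Suppose that $u\in U$ lies in $N$-bases of length at least $c/N$, and that $S_Nf(u)\geq cN$. Then, along a subsequence, there are $u^*\in U$, $t>0$ and times $0\leq j<N$ such that $|T^ju-u^*|=o(1/N)$ and $\{u^*\}$ is free along $\lfloor tN\rfloor$.
\end{lemma}

\begin{proof}
The points $T^ju$, $0\leq j<N$, are $c/N$-separated. So at most $d+1$ of them are closer than $c/(2N)$ to $\bar U$. Along a subsequence, their distance to $\bar U$ is $o(1/N)$ at times $0=j_1<\ldots<j_l$ and is at least $c'/N$ at all other times. Put $j_{l+1}=N$ and choose $i$ with $j_{i+1}-j_i\geq N/(d+1)$.

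Let $u^*\in\bar U$ be the point close to $T^{j_i}u$. It is not an end of $I$, because otherwise $j_{i+1}=j_i+1$. By \eqref{eq:dist}, for $j_{i+1}-j_i-1$ steps its orbit follows that of $T^{j_i}u$ and stays at distance at least $c'/(2N)$ from $\bar D$. Lemma~\ref{lem:birk} gives the lower bound for its Birkhoff sum.
\end{proof}

\begin{lemma}\label{lem:start}
If $\int f\,dx>0$, then $\kappa(T,f)\geq1$ or $\kappa(T^{-1},f\circ T^{-1})\geq1$.
\end{lemma}

\begin{proof}
Choose a uniform set $B$ of positive measure on which $\bar f\geq v>0$. Rauzy--Veech induction \cite{Yo} partitions $I$ into $d$ Rokhlin towers over arbitrarily short intervals. In each tower, the left end of some level belongs to $D\cup\{0\}$.

Choose a tower that contains a part of $B$ of measure at least $|B|/d$, and let $N\to\infty$ be its height. By \eqref{eq:birk}, the sum of $f$ over $n$ consecutive levels is at least $nv-o(N)$. Let $j$ be a level whose left end is in $D\cup\{0\}$. If $j\leq N/2$, the left end of level $j+1$ or $j+2$ is in $U$, and Lemma~\ref{lem:free} applies to the part of the tower above it. If $j>N/2$, the left end of level $j$ or $j-1$ is in $D$, and Lemma~\ref{lem:free} applies to $T^{-1}$ and the part below it.
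\end{proof}

We use Boshernitzan's criterion in the form proved by Veech \cite{Ve}: \emph{a minimal exchange is uniquely ergodic if, for some $\vep>0$ and infinitely many $N$, all its $N$-atoms have length at least $\vep/N$.}

\begin{lemma}\label{lem:end}
If $\kappa(T,f)=d-1$, then $T$ is uniquely ergodic.
\end{lemma}

\begin{proof}
Let all points of $U$ be $(\vep,N)$-free, and let $a$ be an $N$-atom. Each end of $a$ is carried to $\bar D$ at some time less than $N$. Choose such times $i\leq j$ for the two ends with $j-i$ minimal. If $i=j$, then $T^ia$ is one of the $I_\alpha$. Otherwise the first end is at a point of $U$ at time $i+1$. The orbit of that point comes within $|a|$ of $\bar D$ after $j-i-1$ steps. In both cases $|a|\geq\vep/N$ when $N$ is large.
\end{proof}

\subsection{Increasing the number of free points}
Now let $T_\theta$ be a $C^2$ curve. Let $f_\theta=\delta_\alpha'(\theta)$ on $I_\alpha(\theta)$, so that $\tau(\theta)=\int f_\theta\,dx$. Write $\kappa(\theta)=\kappa(T_\theta,f_\theta)$.

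\begin{proposition}\label{prop:step}
Suppose that $T_{\theta_0}$ has no connections and that $0<\kappa(\theta_0)<d-1$. Then there are $\vep'>0$ and sequences $s_0\to0$, $N'\to\infty$ with the following property. For at least half of all $\theta\in[\theta_0-s_0,\theta_0+s_0]$, the exchange $T_\theta$ has $\kappa(\theta_0)+1$ points that are $(\vep',N')$-free.
\end{proposition}

\begin{proof}
Write $T=T_{\theta_0}$ and $f=f_{\theta_0}$. Let $G\subset U$ consist of $\kappa(\theta_0)$ points that are $(\vep,N)$-free along a sequence, and put $v=\vep/2$. Let $C\geq1$ bound the first two derivatives near $\theta_0$ of the $\delta_\alpha$ and of the points of $\bar D\cup\bar U$. Take $\Gamma$ from Lemma~\ref{lem:flat} for $k=12d+3$ and $\beta=1/d$. Fix $R\geq8$ with $vR\geq200Cd^2\Gamma$, and put
\[L=\lfloor N/R\rfloor,\qquad F=\frac{S_Lf}{L},\qquad g=\frac1L\sum_{j=0}^{L-1}(L-1-j)f\circ T^j .\]
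The functions $f$, $F$ and $g$ are constant on $L$-atoms, and
\begin{equation}\label{eq:cob}
F=f+g\circ T-g,\qquad|F|\leq C,\qquad|g|\leq CL .
\end{equation}

\step{Step 1: a region of positive speed.}
Consider the graph whose vertices are the $L$-atoms and whose edges are the $(L+1)$-atoms. An edge $e$ goes from the vertex $a\supset e$ to the vertex $b\supset Te$. There are at most $dL$ vertices, and the number of edges exceeds the number of vertices by $d-1$.

The sets $Te$ arise by cutting the vertices at the points of $U$. Each such point is interior to a vertex, as there are no connections. By minimality, for large $L$ no vertex contains two of them.

Call an edge \emph{plain} if $e=a$ and $Te=b$. At most $4d$ edges are not plain. The plain edges link the vertices into at most $4d$ chains, none of them closed. So the edges have at most $8d$ different lengths. After passing to a subsequence, every edge is either \emph{big}, of length at least $c/N$, or \emph{small}, of length $o(1/N)$.

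For $u\in G$, both edges entering the vertex $a_u\ni u$ are big. Let $\mathcal Y$ be the set of vertices joined to some $a_u$, $u\in G$, by an unoriented path of big edges. All of them have length at least $c/N$. We claim that
\begin{equation}\label{eq:pos}
F\geq v\quad\text{on }\mathcal Y\text{, for large }N .
\end{equation}
By Lemma~\ref{lem:birk}, $F(a_u)\geq\vep-o(1)$. Choose a non-degenerate closed interval $B\subset(v,\vep)$ containing no value of $\bar f$. Along an edge, $F$ changes by at most $2C/L$. If \eqref{eq:pos} failed, $F$ would take values in $B$ on at least $|B|L/(2C)-1$ vertices of $\mathcal Y$. Their total length is bounded below, which contradicts the convergence of $F$ to $\bar f$.

\step{Step 2: the largest leak.}
Suppose that no small edge enters a vertex of $\mathcal Y$. Then the union of $\mathcal Y$ is $T$-invariant, hence equal to $I$, and all edges are big. By \eqref{eq:pos}, $U$ is then free along $L$, contrary to $\kappa(\theta_0)<d-1$.

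So let $w=o(1/N)$ be the largest length of a small edge entering a vertex $a\in\mathcal Y$. This vertex contains a point $u'\in U\setminus G$ at distance $w$ from one of its ends. We may assume that $u'$ does not depend on $N$. With $G'=G\cup\{u'\}$, we have
\begin{equation}\label{eq:init}
\dist(T^ju,\bar D)\geq w\quad\text{for }u\in G',\ 0\leq j<L .
\end{equation}
At most $d-1$ small edges enter vertices of $\mathcal Y$. The edges entering these vertices and the edges leaving them have the same total length, and the big ones are common to both families. Therefore
\begin{equation}\label{eq:out}
\text{every small edge leaving a vertex of $\mathcal Y$ has length at most $dw$.}
\end{equation}

\step{Step 3: the orbit of $u'$ follows a free orbit.}
We first show that the points $T^ju'$, $0\leq j\leq L$, are $c'/N$-separated. Otherwise, along a subsequence, $\eta=T^{i+m}u'-T^iu'=o(1/N)$ for some $0\leq i<i+m\leq L$. The intervals $T^ia$ and $T^{i+m}a$ overlap. Pulling them back by $T^i$ gives $T^ma=a+\eta$.

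The itinerary of a point $x\in a\cap(a-\eta)$ is thus $m$-periodic for $L+m$ steps. Let $a_l$, $l\in\Z/m\Z$, be the vertices containing $x,Tx,\ldots,T^{m-1}x$. On each $a_l$, the map $T^m$ is the translation by $\eta$. Hence $a_l\cap(a_l-\eta)$ lies in a single edge leading to $a_{l+1}$, and $a_l\cap(a_l+\eta)$ lies in the image of a single edge coming from $a_{l-1}$. All other edges at $a_l$ are small. So this cycle contains the whole component of $a$ in the graph of big edges, and none of its vertices has two big incoming edges. This is impossible, because that component contains some $a_u$ with $u\in G$.

It follows that $u'$ lies in an $L$-base of length comparable to $1/L$. Also $S_Lf(u')\geq vL$ by \eqref{eq:pos}. Lemma~\ref{lem:free} gives $u^*\in U$ and $j<L$ with $|T^ju'-u^*|=o(1/N)$. By \eqref{eq:mono}, the set $G\cup\{u^*\}$ is free along some sequence. Since $G$ has maximal cardinality, $u^*\in G$.

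Consequently, for every $u\in G'$ the point $z=T^Lu$ is within $o(1/N)$ of some $T^iu^*$ with $u^*\in G$ and $1\leq i\leq L$. Put $r=\vep/(4N)$. Then $z$ lies in a vertex of $\mathcal Y$, and
\begin{equation}\label{eq:base}
(z-r,z+r)\ \text{ is an $(N-L)$-base.}
\end{equation}

\step{Step 4: a model surface.}
Over each vertex $b$ erect a rectangle of height $\max(F(b),v)$. Glue its two vertical sides to each other, and call the resulting segment the \emph{seam}. Glue the tops of the rectangles to the bottoms by $T$. Each chain of Step~1 becomes a horizontal cylinder of height at most $CdL$.

Mark the ends of the non-plain edges on the tops. Fix $u\in G'$, and also mark the point $z=T^Lu$ on the bottom of its rectangle. We obtain a closed translation surface with at most $12d+3$ disjoint saddle connections.

By \eqref{eq:base}, each of the first $N-2L$ images of $(z-r,z+r)$ lies in a single edge, and these images are disjoint. So the rectangle of Lemma~\ref{lem:flat} is embedded, with $h_1=vN/2$. Put
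\[\rho=10dw,\qquad s_0=\frac{w}{10CdL},\qquad h_2=\frac{rh_1}{\Gamma\rho}=\frac{\vep v}{80d\Gamma w},\qquad N'=\Big\lfloor\frac{h_2}{2C}\Big\rfloor .\]
The choice of $R$ gives $s_0h_1\geq\Gamma\rho$, and $s_0h_1=O(w)=o(r)$. Hence Lemma~\ref{lem:flat} applies. For at least half of all $s\in[-s_0,s_0]$, the parallelograms for all $u\in G'$ avoid the marked points. Fix such an $s$, and fix $u\in G'$. Note that $L=o(N')$.

The line from $z$ in direction $(s,1)$ enters the rectangles over vertices $b_0,b_1,\ldots$ at points $\xi_0=z,\xi_1,\ldots$ of their bottoms. For $m\leq N'$, the point $\xi_m$ is at distance at least $\rho/2$ from the ends of $b_m$. Indeed, otherwise a seam enters the parallelogram. Since $s_0CdL\leq w/10$, it stays inside up to the marked point on the top of its cylinder, which is impossible.

So the line crosses no seam, and it leaves the rectangle over $b_m$ through some edge. If this edge is not plain, its ends are marked, so its length is at least $\rho>dw$. By induction and \eqref{eq:out}, the line uses only big edges and all $b_m$ belong to $\mathcal Y$. By \eqref{eq:pos}, the rectangles it visits have heights $F(b_m)$. Thus
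\begin{equation}\label{eq:model}
\xi_{m+1}=T\big(\xi_m+sF(b_m)\big)\quad\text{for }m<N'.
\end{equation}

\step{Step 5: comparison with the true orbit.}
Let $\theta=\theta_0+s$, and let $u(\theta)$ be the point corresponding to $u$. Let $\alpha_0,\ldots,\alpha_{L-1}$ be the first $L$ symbols of the itinerary of $u$ under $T$. Define $\alpha_{L+m}$ by $b_m\subset I_{\alpha_{L+m}}$, and put
\[y_j=u(\theta)+\sum_{i<j}\delta_{\alpha_i}(\theta).\]
For $j\leq L$ we have $|y_j-T^ju|\leq Cs_0(L+1)\leq w/10$. By \eqref{eq:cob},
\begin{equation}\label{eq:tele}
\sum_{i<m}F(b_i)=\sum_{i<m}\delta'_{\alpha_{L+i}}(\theta_0)+g(b_m)-g(b_0).
\end{equation}
Combining \eqref{eq:model}, \eqref{eq:tele} and Taylor's formula, we get for $m\leq N'$
\[|y_{L+m}-\xi_m|\leq\frac w{10}+2CLs_0+CN's_0^2\leq\frac w4 ,\]
because $N's_0^2=O(w/L^2)$.

The points of $\bar D$ move by at most $w/10$. By \eqref{eq:init} and Step~4, for $j<N'$ the point $y_j$ therefore lies in $I_{\alpha_j}(\theta)$, at distance at least $w/2$ from its ends. By induction, $y_j=T_\theta^ju(\theta)$. Finally, \eqref{eq:pos} and \eqref{eq:tele} show that the sum of $f_\theta$ over these $N'$ points is at least
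\[v(N'-L)-3CL-CN's_0\geq vN'/2 .\]
The product $wN'$ converges to a positive constant. Hence $u(\theta)$ is $(\vep',N')$-free for every $u\in G'$, with $\vep'>0$ independent of $N$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
For positive integers $k,j,l$, let $B_{k,j,l}$ be the Borel set of those $\theta$ for which there is no $N\geq l$ such that $T_\theta$ has $k+1$ points that are $(1/j,N)$-free. Almost every $\theta_0$ is a density point of each of these sets that contains it.

Suppose that such a $\theta_0$ has no connections and that $0<k=\kappa(\theta_0)<d-1$. Take $\vep'$ from Proposition~\ref{prop:step} and $j>1/\vep'$. By the definition of $\kappa$, we have $\theta_0\in B_{k,j,l}$ for some $l$. The proposition shows that $\theta_0$ is not a density point of this set, a contradiction. Thus $\kappa(\theta)\in\{0,d-1\}$ for almost every $\theta$ without connections.

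The same argument applies to the curve $t\mapsto T_{-t}^{-1}$, whose associated function at $t=-\theta$ is $f_\theta\circ T_\theta^{-1}$. So, for almost every $\theta$ without connections and with $\tau(\theta)>0$, Lemma~\ref{lem:start} shows that one of the two values of $\kappa$ is $d-1$. By Lemma~\ref{lem:end}, $T_\theta$ is uniquely ergodic. Reversing the parameter gives the case $\tau(\theta)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Fix $\Theta$ and a room $Q$ that is not balanced. Consider those $\theta\in\Theta_0$ for which the flow on $M_\theta$ has no saddle connection. Then $Z=M_\theta$ is minimal.

If $Q$ is a rectangle, the flow is an irrational linear flow on a torus, so it is uniquely ergodic. Otherwise $\mathcal W_Q$ has only countably many zeros, by Proposition~\ref{prop:zero}. Away from them $\tau_Z(\theta)\neq0$ by \eqref{eq:wr}, and \eqref{eq:princ} applies.
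\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Under the hypotheses, no room is balanced. If $E\notin\mathcal E$, then only countably many $\theta$ give resonant orbits, so $E$ is ergodic by Theorem~\ref{thm:main1}.

If $E\in\mathcal E$, then for some $\Theta$ and $Q$ there is $\theta\in\Theta_0$ at which the flow has a saddle connection. Its period $\zeta$ vanishes identically, so it persists for all nearby parameters. Hence $E$ is not ergodic. The remaining assertions follow from the trichotomy of \cite{Fr2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $\theta\in\Theta_0$ and let $Z$ be a minimal component of $M_\theta$. Suppose first that the orbits in $Z$ never hit a side of $P$. They are then non-periodic orbits of the free system, so they are dense in its invariant torus. Thus $Z$ is that torus, and it is uniquely ergodic.

Otherwise we may assume that they hit a vertical side, which lies at a potential level $h>0$. By \eqref{eq:princ}, it suffices to show that $\tau_Z\not\equiv0$.

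Each $X_i$ has the form $a_{h'}^\pm-a_{h''}^\pm$, where $h'<h''$ are the levels of the two boundaries of the column. The second term is absent for the outermost columns. By general position, only one function $a=a_h^\pm$ of level $h$ occurs. Write $\lambda=a\ell+\tilde\lambda$, where $\ell\in\R^d$ and the entries of $\tilde\lambda$ are combinations of travel times of the other levels and of the second oscillator.

Let $n_\alpha$ be the number of reflections at vertical sides of level $h$ along a returning orbit from $I_\alpha$. The coefficient of $a$ in $\sum_iN_{\alpha i}X_i$ is the number of crossings of the columns just outside this level minus the number of crossings of those just inside. A passage through the level contributes $0$. A reflection contributes $-2$ if the side faces the axis and $+2$ if it faces away. All these sides face the same way, so \eqref{eq:delta} gives $\Omega\ell=\pm2(n_\alpha)_\alpha$ with a common sign. By antisymmetry, the function $\Phi=\langle\tilde\lambda,\Omega\ell\rangle$ equals $\langle\lambda,\Omega\ell\rangle$. Hence
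\[\Phi(\theta)=\pm2\sum_\alpha\lambda_\alpha(\theta)n_\alpha\neq0 .\]
On the other hand,
\[\tau_Z=\langle\tilde\lambda,\Omega\tilde\lambda'\rangle+[\Phi,a].\]
The first term does not involve the root with branch point $h$, while the second is that root times a function not involving it. If $\tau_Z\equiv0$, then \eqref{eq:roots} gives $[\Phi,a]\equiv0$. So $\Phi$ is a non-zero multiple of $a$. This contradicts \eqref{eq:roots}, since $\Phi$ does not involve that root.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BEF} L.~Becker, S.~Elliott, B.~Firester, S.~Gonen Cohen, M.~Pnueli, V.~Rom-Kedar, \emph{Impact Hamiltonian systems and polygonal billiards}, arXiv:2001.03726.
\bibitem{Bo} M.~Boshernitzan, \emph{A condition for minimal interval exchange maps to be uniquely ergodic}, Duke Math. J. \textbf{52} (1985), 723--752.
\bibitem{DS} I.~Dynnikov, A.~Skripchenko, \emph{Minimality of interval exchange transformations with restrictions}, arXiv:1510.03707.
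\bibitem{Fr1} K.~Fr\k{a}czek, \emph{Recurrence for smooth curves in the moduli space and application to the billiard flow on nibbled ellipses}, arXiv:1904.12715.
\bibitem{Fr2} K.~Fr\k{a}czek, \emph{On resonant energy sets for Hamiltonian systems with reflections}, arXiv:2405.14464.
\bibitem{FRK} K.~Fr\k{a}czek, V.~Rom-Kedar, \emph{Non-uniform ergodic properties of Hamiltonian flows with impacts}, arXiv:2012.07342.
\bibitem{HW} W.~P.~Hooper, B.~Weiss, \emph{Rel leaves of the Arnoux--Yoccoz surfaces}, arXiv:1508.05363.
\bibitem{Ke1} M.~Keane, \emph{Interval exchange transformations}, Math. Z. \textbf{141} (1975), 25--31.
\bibitem{Ke2} M.~Keane, \emph{Non-ergodic interval exchange transformations}, Israel J. Math. \textbf{26} (1977), 188--196.
\bibitem{KMS} S.~Kerckhoff, H.~Masur, J.~Smillie, \emph{Ergodicity of billiard flows and quadratic differentials}, Ann. of Math. \textbf{124} (1986), 293--311.
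\bibitem{MW1} Y.~Minsky, B.~Weiss, \emph{Nondivergence of horocyclic flows on moduli space}, J. Reine Angew. Math. \textbf{552} (2002), 131--177.
\bibitem{MW2} Y.~Minsky, B.~Weiss, \emph{Cohomology classes represented by measured foliations, and Mahler's question for interval exchanges}, arXiv:1102.4719.
\bibitem{Ru} R.~R\"uhr, \emph{A convexity criterion for unique ergodicity of interval exchange transformations}, arXiv:1911.05547.
\bibitem{Ve} W.~A.~Veech, \emph{Boshernitzan's criterion for unique ergodicity of an interval exchange transformation}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 149--153.
\bibitem{Yo} J.-C.~Yoccoz, \emph{Interval exchange maps and translation surfaces}, in: Homogeneous flows, moduli spaces and arithmetic, Clay Math. Proc. \textbf{10}, 2010, 1--69.
\end{thebibliography}

\end{document}
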